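\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Planar $\infty$-harmonic functions]
{Short proofs of the Liouville theorem and the Jacobian estimates
for planar $\infty$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Dong, Peng, Zhang and Zhou
on planar $\infty$-harmonic functions $u$.

(i) The $L^1$ gradient estimate and the Liouville theorem are derived from
comparison with cones alone.

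(ii) For every $\beta>-1$, the distributional Jacobian determinant of
$|Du|^\beta(u_{x_1},-u_{x_2})$ is shown to be a nonnegative Radon measure with
quantitative lower and upper bounds. The Sobolev regularity of $|Du|^{\beta+1}$,
which was an input of the original proof, is proved along the way. An energy
comparison takes the place of the flatness estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A continuous function $u$ on a domain $\Omega\subset\R^n$ is called
$\infty$-harmonic when it solves Aronsson's equation \cite{a67}
$$\Delta_\infty u=D^2u\,Du\cdot Du=0$$
in the viscosity sense. Jensen \cite{j93} proved uniqueness for the Dirichlet
problem, and Crandall--Evans--Gariepy \cite{ceg} characterized the solutions by
comparison with cones. In the plane, Savin \cite{s05} proved that solutions are
$C^1$ and that entire solutions of linear growth are affine, and Evans--Savin
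\cite{es08} proved $C^{1,\alpha}$ regularity. Koch--Zhang--Zhou \cite{kzz} showed,
again in the plane, that $|Du|^\alpha\in W^{1,2}_\loc$ for all $\alpha>0$ and that
$-\det D^2u$ is a nonnegative measure. Recent preprints give planar $C^{1,1/3}$
regularity, together with $C^1$ convergence of the $p$-harmonic approximations
\cite{xu}, and a uniform $C^{1,\alpha}$ estimate for $n\ge3$ \cite{oa}.

Building on \cite{kzz}, Dong--Peng--Zhang--Zhou \cite{dpzz} obtained two main
results, Theorems \ref{thm1} and \ref{thm2} below. Our purpose is to prove both
directly, without using any of the regularity theorems just listed. We keep the
numbering of \cite{dpzz}. In the first theorem,
$$\Lip u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{|y-x|},$$
which equals $|Du(x)|$ wherever $u$ is differentiable. Throughout, $C$ denotes an
absolute constant.

\begin{thm}\label{thm1}
$(i)$ If $u$ is $\infty$-harmonic in $\Omega\subset\R^2$ and
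$B(x,r)\subset\Omega$, then
$$\Lip u(x)\le\frac Cr\fint_{B(x,r)}|u|\,dy .$$
In particular, $\|Du\|_{L^\infty(B(x,r))}\le Cr^{-3}\|u\|_{L^1(B(x,2r))}$ if
$B(x,2r)\subset\Omega$.

$(ii)$ If $u$ is $\infty$-harmonic in $\R^2$ and
$$\liminf_{R\to\infty}\inf_{c\in\R}\frac1R\fint_{B(0,R)}|u-c|\,dx<\infty,$$
then $u$ is affine.
\end{thm}

In \cite{dpzz}, both parts rest on the theory of the measure $-\det D^2u$ from
\cite{kzz}. Given $(i)$, one could also deduce $(ii)$ by scaling from a uniform
interior modulus of continuity for $Du$, as in \cite{s05}, but that leaves the
difficulty in the regularity theorem. Our proof, in Section \ref{sec2}, quotes
only comparison with cones.

Part $(i)$ is a standard point-selection argument. For $(ii)$ we return to an idea
of Savin \cite{s05}, which has a precursor in Bernstein's theorem on saddle graphs.
For a suitable affine $P$ the set $\{u>P\}$ is disconnected, one of its components
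is thin, and the slope of $u$ is controlled on that component. See also
Zhang--Zhou \cite[Proposition 2.3]{zz}. Two changes shorten the argument.
\begin{itemize}
\item We find $P$ by rotating a plane about a fixed line (Lemma \ref{lem:tilt}).
No tangent plane is needed.
\item We exclude the thin component by one cone comparison in a triangle. This
replaces the discrete gradient flows of \cite{s05}, and the capacity argument of
\cite{zz}, which depends on \cite{kzz}.
\end{itemize}

The second theorem concerns the nonlinear gradient
$V_\beta(Dv)=|Dv|^\beta(v_{x_1},-v_{x_2})$. Its distributional Jacobian was
introduced in \cite{dpzz}.

\begin{defn}\label{def}
Let $\Omega\subset\R^2$, $\beta>-1$, and $v\in W^{1,2}_\loc(\Omega)$ with
$\beta|Dv|^{\beta+1}\in W^{1,2}_\loc(\Omega)$. For $\psi\in C_c^\infty(\Omega)$ set
\begin{align*}
\langle\det DV_\beta(Dv),\psi\rangle
&=\frac1{2\beta+2}\int_\Omega|Dv|^{2\beta+2}\Delta\psi\,dx
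-\frac12\int_\Omega|Dv|^{2\beta}D^2\psi\,Dv\cdot Dv\,dx\\
&\quad-\frac\beta{\beta+1}\int_\Omega|Dv|^{\beta-1}
(D|Dv|^{\beta+1}\cdot Dv)(Dv\cdot D\psi)\,dx .
\end{align*}
The integrands are zero where $Dv=0$, and the last term is absent if $\beta=0$.
\end{defn}

\begin{thm}\label{thm2}
Let $u$ be $\infty$-harmonic in $\Omega\subset\R^2$ and let $\beta>-1$. Then
\begin{equation}\label{eq:sob}
|Du|^{\beta+1}\in W^{1,2}_\loc(\Omega)\quad\text{and}\quad
D|Du|^{\beta+1}\cdot Du=0\quad\text{a.e.}
\end{equation}
The distribution $\mu=\det DV_\beta(Du)$ is a nonnegative Radon measure, and
\begin{align}
\int_\Omega\psi\,d\mu&\ge\frac1{\beta+1}\int_\Omega\big|D|Du|^{\beta+1}\big|^2\psi\,dx
&&\text{for all }0\le\psi\in C_c^0(\Omega),\label{eq:lower}\\
\mu(\tfrac12B)&\le C\Big(1+\frac1{\beta+1}\Big)\fint_B|Du|^{2\beta+2}\,dx
&&\text{for all balls }B\Subset\Omega.\label{eq:upper}
\end{align}
\end{thm}

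The proof in \cite{dpzz} uses two successive regularizations. It takes three facts
from \cite{kzz}: statement \eqref{eq:sob}, uniform Sobolev bounds for the
approximate solutions, and strong convergence of their gradients. The last of these
is obtained in \cite{kzz}, and for $p$-harmonic functions by Lindgren--Lindqvist
\cite{ll}, from second order bounds and an integral flatness estimate. We need none
of these inputs, for the following reasons.
\begin{itemize}
\item Strong convergence of the gradients follows by comparing the energy of an
approximate solution with that of $u$ plus a shallow cone
(Lemma \ref{lem:strong}). This uses no second derivatives and works in every
dimension.
\item We regularize the equation and the weight $|Dv|^\beta$ in the same way. One
inequality (Lemma \ref{lem:key}) and one limit then give all the assertions. The
algebra behind this inequality comes from \cite{kzz} and
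\cite[Lemmas 3.2, 3.6 and 3.7]{dpzz}; we derive it in a few lines.
\end{itemize}
The proof occupies Sections \ref{sec4} and \ref{sec5}. Besides comparison with
cones, it quotes only Jensen's uniqueness theorem, the stability of viscosity
solutions, and the smoothness of minimizers of nondegenerate variational integrals.

Sections \ref{sec3} and \ref{sec6} are supplements, on which Theorems \ref{thm1}
and \ref{thm2} do not depend. The former checks that Definition \ref{def} agrees
with the pointwise Jacobian. The latter recovers
\cite[Theorems 1.4 and 1.5]{dpzz} in the following form.

\begin{cor}\label{cor}
Let $\beta>-1$, and for $1<p<\infty$ let $u_p$ be $p$-harmonic in
$\Omega\subset\R^2$.

$(i)$ We have
$\det DV_\beta(Du_p)\ge\frac{\min\{1,p-1\}}{\beta+1}\big|D|Du_p|^{\beta+1}\big|^2$
a.e., and for all balls $B\Subset\Omega$,
$$\int_{\frac12B}\det DV_\beta(Du_p)\,dx\le
C\Big[1+\frac1{\beta+1}+\frac{\beta^2}{(p-1)(\beta+1)}\Big]
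\fint_B|Du_p|^{2\beta+2}\,dx .$$

$(ii)$ Suppose that $u_p$ converges locally uniformly to an $\infty$-harmonic
function $u$ as $p\to\infty$. Then $V_\beta(Du_p)\to V_\beta(Du)$ in $L^q_\loc$ for
all $q<\infty$, and $\det DV_\beta(Du_p)\to\det DV_\beta(Du)$ weakly-$\star$ as
Radon measures.
\end{cor}

The hypothesis in $(ii)$ holds when the $u_p$ share Lipschitz boundary values on a
bounded smooth domain \cite{bdm,j93}.

We close the introduction with the notation for Sections \ref{sec3}--\ref{sec6}.
Put $\gamma=\beta+1>0$. Given a function $v$ and $\eps\ge0$, write
\begin{equation}\label{eq:not}
w=(|Dv|^2+\eps)^{1/2},\qquad g=w^\gamma,\qquad F=w^\beta Dv,\qquad
N=\frac{Dg\cdot Dv}{w},
\end{equation}
with $F=0$ and $N=0$ where $w=0$, and let
\begin{equation}\label{eq:T}
T_\eps(v;\psi)=\int\Big[\frac1{2\gamma}g^2\Delta\psi-\frac12D^2\psi\,F\cdot F
-\frac\beta\gamma N\,F\cdot D\psi\Big]dx .
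\end{equation}
Thus $T_0(v;\psi)=\langle\det DV_\beta(Dv),\psi\rangle$.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Let $u$ be $\infty$-harmonic in $\Omega$. Comparison with cones \cite{ceg} is the
following statement.
\begin{itemize}
\item[(CC)] If $U\Subset\Omega$ is open, $z\notin U$ and $k\in\R$, then
$u(x)-k|x-z|$ attains its maximum and its minimum over $\overline U$ on
$\partial U$.
\end{itemize}
The same conclusion holds for $u-P$ with $P$ affine, because
$|e||x+te|-t|e|^2\to e\cdot x$ locally uniformly as $t\to\infty$. For
$B(x,r)\Subset\Omega$ put
$$S^\pm(x,r)=\max_{|y-x|=r}\frac{\pm(u(y)-u(x))}r .$$
In the punctured ball, (CC) gives
\begin{equation}\label{eq:slope}
\pm(u(y)-u(x))\le S^\pm(x,r)|y-x|\quad\text{for }|y-x|\le r .
\end{equation}
Hence $u$ is locally Lipschitz, and $|Du(x)|\le S^\pm(x,r)$ at each point of
differentiability.

\begin{proof}[Proof of Theorem \ref{thm1} $(i)$]
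By shrinking the ball slightly and rescaling, we may assume that
$B(x,r)=B(0,1)\Subset\Omega$. Let
$$M=\max_{|y|\le1}(1-|y|)^2|u(y)| .$$
We may assume $M>0$. Take a maximum point $y$ and write $d=1-|y|$, $m=|u(y)|$.
Then $|u|\le4m$ on $\overline B(y,d/2)$, so $S^\pm(y,d/2)\le10m/d$. By
\eqref{eq:slope}, $|u|\ge m/2$ on $B(y,d/20)$. Therefore
$$\fint_{B(0,1)}|u|\,dx\ge\frac m2\Big(\frac d{20}\Big)^2=\frac M{800}.$$
Since $|u(0)|\le M$ and $|u|\le4M$ on $\overline B(0,1/2)$, \eqref{eq:slope} also
gives $\Lip u(0)\le10M$. This proves the first estimate. The second follows by
applying it to $B(y,r)$ for $y\in B(x,r)$.
\end{proof}

Part $(ii)$ needs two lemmas. The first is the argument of Crandall--Evans
\cite{ce}, carried out at infinity.

\begin{lem}\label{lem:blow}
Let $u$ be $\infty$-harmonic in $\R^2$ with $\|Du\|_{L^\infty(\R^2)}=1$. There are
$R_j\to\infty$ and a unit vector $a$ such that $u(R_jx)/R_j\to a\cdot x$ locally
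uniformly.
\end{lem}

\begin{proof}
Along some sequence $R_j\to\infty$, the functions $u(R_jx)/R_j$ converge locally
uniformly to a $1$-Lipschitz function $\bar u$ with $\bar u(0)=0$. For almost every
$x$ and every $r>0$,
$$|Du(x)|\le\lim_{j\to\infty}S^\pm(x,rR_j)=\max_{|y|=r}\frac{\pm\bar u(y)}r .$$
So there are points $y_r^\pm$ with $|y_r^\pm|=r$ and $\bar u(y_r^\pm)=\pm r$. Then
$|y_r^+-y_s^-|\ge r+s$ for all $r,s>0$, which forces $y_r^\pm=\pm ra$ for a single
unit vector $a$. Now let $r\to\infty$ in
\[r-|x-ra|\le\bar u(x)\le-r+|x+ra|.\qedhere\]
\end{proof}

\begin{lem}\label{lem:tilt}
Let $u$ be $\infty$-harmonic in $\R^2$ and not affine, and let $E\subset\R^2$ be
finite. There is an affine function $P$ with $DP\notin E$ such that $\{u>P\}$ or
$\{u<P\}$ is disconnected.
\end{lem}

\begin{proof}
The restriction of $u$ to some line is not affine. After a rigid motion and
possibly a change of sign (with $E$ transformed accordingly), there are points
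$y=(y_1,0)$ and $z=(z_1,0)$ with $y_1<0<z_1$, and numbers $b,m$, such that the
functions
$$f_t(x)=u(x)-b-mx_1+tx_2,\qquad t\in\R,$$
are positive at $y$ and $z$ and negative at $0$. Perturbing $m$, we may assume that
$(m,-t)\notin E$ for all $t$. It suffices to show that some $\{f_t>0\}$ is
disconnected.

Suppose not. Then for every $t$ there is a path from $y$ to $z$ in the open set
$\{f_t>0\}$. Let $\theta(t)$ be the increment of $\arg x$ along it. This number
does not depend on the path. Otherwise a closed curve in $\{f_t>0\}$ would have
nonzero winding number about $0$. Then $0$ would lie in a bounded component of the
complement of that curve, contradicting the minimum principle for $f_t$.

A path that is admissible for $t$ is admissible for all nearby parameters, so
$\theta$ is constant on $\R$. However, for large positive $t$ the upper semicircle
with diameter $[y,z]$ is admissible, which gives $\theta=-\pi$. For large negative
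$t$ the lower semicircle is admissible, which gives $\theta=\pi$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} $(ii)$]
Part $(i)$, applied to $u-c$, gives
$$\|Du\|_{L^\infty(B(0,R/2))}\le\inf_{c\in\R}\frac CR\fint_{B(0,R)}|u-c|\,dx .$$
So $u$ is globally Lipschitz. Suppose that $u$ is not affine, and normalize it so
that $\|Du\|_{L^\infty(\R^2)}=1$. Take $R_j$ and $a$ from Lemma \ref{lem:blow}. By
Lemma \ref{lem:tilt}, after replacing $(u,a)$ by $(-u,-a)$ if necessary, there is
an affine $P$ with $e:=DP\notin\{0,a\}$ such that, for $f=u-P$, the set $\{f>0\}$
has two distinct components $G_1,G_2$.

\medskip
{\bf Step 1.} \emph{One component is thin.} By Lemma \ref{lem:blow},
$$\delta_j:=\sup_{B(0,R_j)}|f(x)-(a-e)\cdot x|=o(R_j).$$
The convex set $\{x\in B(0,R_j):(a-e)\cdot x>\delta_j\}$ lies in $\{f>0\}$, so it
misses $G_1$ or $G_2$. Along a subsequence it always misses the same one, which we
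call $G$. Then
\begin{equation}\label{eq:thin}
|(a-e)\cdot x|\le\delta_j\quad\text{and}\quad0<f(x)\le2\delta_j
\qquad\text{for }x\in G\cap B(0,R_j).
\end{equation}

{\bf Step 2.} \emph{The function $u$ is $|e|$-Lipschitz on $G$.} Fix $y\in G$ and
$k>|e|$. Since $f(y)>0$,
$$u(x)-u(y)\le f(x)+|e||x-y|\quad\text{for all }x .$$
We have $f=0$ on $\partial G$, and $2\delta_j\le(k-|e|)(R_j-|y|)$ for large $j$.
Hence $u(x)-u(y)\le k|x-y|$ on the boundary of $(G\cap B(0,R_j))\setminus\{y\}$,
and by (CC) also inside. Let $j\to\infty$ and then $k\downarrow|e|$.

\medskip
{\bf Step 3.} \emph{The set $G$ contains a ray transversal to $a$.} Fix $y\in G$.
By Step 2, $f(y-te)\ge f(y)>0$ whenever $t\ge0$ and $y-te\in G$. So the ray
$\{y-te:t\ge0\}$ never reaches $\partial G$, and it lies in $G$. Taking
$x=y-R_je/(2|e|)$ in \eqref{eq:thin}, dividing by $R_j$ and letting $j\to\infty$,
we get $(a-e)\cdot e=0$. Thus the unit vector $a$ is the sum of the nonzero
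orthogonal vectors $e$ and $a-e$. In particular $|e|<1$, and $a,e$ are linearly
independent.

\medskip
{\bf Step 4.} \emph{Comparison in a triangle.} The $\infty$-harmonic functions
$u_j(x)=u(y+R_jx)/R_j$ converge locally uniformly to $a\cdot x$. By Steps 2 and 3,
each $u_j$ is $|e|$-Lipschitz in a neighborhood of the segment $I=[0,-2e]$.

Let $K$ be the closed triangle with base $I$ and apex $z=-e-a$. Its other two sides
have directions $a\pm e$, which are not parallel to $a$. So we can choose
$k\in(|e|,1)$ with $a\cdot(x-z)\le k|x-z|$ on those two sides. Put
$$h_j(x)=u_j(x)-a\cdot z-k|x-z| .$$
Then $h_j\le o(1)$ uniformly on those two sides, whereas $h_j(-e)\to1-k>0$. By
(CC), for large $j$ the maximum of $h_j$ over $K$ is attained at a point of $I$.
Moving this point a small distance $s$ towards $z$ keeps it in $K$ and increases
$h_j$ by at least $(k-|e|)s>0$. This contradiction completes the proof.
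\end{proof}

\section{Consistency of Definition \ref{def}}\label{sec3}

The next statement is \cite[Lemma 3.1]{dpzz}. It is proved there by solving
auxiliary inhomogeneous $(\beta+2)$-Laplace equations. Here we use only the chain
rule.

\begin{lem}\label{lem:cons}
Let $\beta>-1$ and $v\in W^{1,1}_\loc(\Omega)$, and suppose that
$F=|Dv|^\beta Dv\in W^{1,2}_\loc(\Omega)$. Then the distribution
$\det DV_\beta(Dv)$ is given by the function $-\det DF$.
\end{lem}

\begin{proof}
Use \eqref{eq:not} with $\eps=0$. Then $g=|F|\in W^{1,2}_\loc$, and by Sobolev
embedding $F,Dv\in L^q_\loc$ for all $q<\infty$. We take the curl of the identity
$g\,Dv=|F|^{1/\gamma}F$. On the left we use the product rule and the fact that $Dv$
is curl free. On the right we use the chain rule, which applies because
$\xi\mapsto|\xi|^{1/\gamma}\xi$ is $C^1$ with derivative of polynomial growth.
After division by $|Dv|$, the result is
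$$\partial_jF_i-\partial_iF_j
=\frac\beta\gamma\,\frac{v_{x_i}g_{x_j}-v_{x_j}g_{x_i}}{|Dv|}
\quad\text{a.e. on }\{F\ne0\}.$$
Multiply by $F_j$, sum over $j$, and use $\sum_jF_j\partial_iF_j=gg_{x_i}$. This
gives
\begin{equation}\label{eq:conv}
(F\cdot D)F=\frac1{2\gamma}D(g^2)+\frac\beta\gamma NF ,
\end{equation}
which also holds a.e.\ on $\{F=0\}$. Every smooth planar vector field satisfies
\begin{equation}\label{eq:null}
-\det DF=\tfrac12\dv\big((F\cdot D)F-F\dv F\big)
=\dv\big((F\cdot D)F\big)-\tfrac12\dv\dv(F\otimes F).
\end{equation}
By mollification, \eqref{eq:null} holds in distributions for $F\in W^{1,2}_\loc$.
Inserting \eqref{eq:conv}, we get $\int(-\det DF)\psi\,dx=T_0(v;\psi)$.
\end{proof}

\section{Strong convergence of the approximations}\label{sec4}

We first recall the upper semicontinuity of the slope from \cite{ceg}. If an
$\infty$-harmonic function $u$ is differentiable at $x$, then
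\begin{equation}\label{eq:usc}
\lim_{\rho\to0}\|Du\|_{L^\infty(B(x,\rho))}\le|Du(x)| .
\end{equation}
Indeed, $|Du(y)|\le S^+(y,r)$ for a.e.\ $y$ near $x$, and $S^+(\cdot,r)$ is
continuous. So the left side is at most $S^+(x,r)$, which tends to $|Du(x)|$ as
$r\to0$.

The truncation in the next proof is of the kind used to show that limits of
$p$-harmonic functions are absolute minimizers; see \cite{bdm,l16}. Our observation
is that, together with \eqref{eq:usc}, it already gives strong convergence.

\begin{lem}\label{lem:strong}
Let $u$ be $\infty$-harmonic in $U$, and let $0\le\eps_p\to0$ as $p\to\infty$.
Suppose that $v_p\in W^{1,p}_\loc(U)\cap C^0(U)$ minimizes
$\int(|Dv|^2+\eps_p)^{p/2}dx$ with respect to compactly supported perturbations,
and that $v_p\to u$ locally uniformly. Then $Dv_p\to Du$ in $L^q_\loc(U)$ for every
$q<\infty$.
\end{lem}

\begin{proof}
Fix $B=B(x,r)$ with $3B\Subset U$, and put $L=\|Du\|_{L^\infty(3B)}$. For
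$\delta>0$ let
$$\zeta(y)=u(y)+\delta(|y-x|-2r).$$
For large $p$, the set $E=\{y\in3B:v_p(y)>\zeta(y)\}$ satisfies
$B\subset E\Subset3B$. Comparing $v_p$ with $\min\{v_p,\zeta\}$ in $3B$, we get
$$\int_B|Dv_p|^p\,dy\le\int_E(|D\zeta|^2+\eps_p)^{p/2}\,dy
\le|3B|\big((L+\delta)^2+\eps_p\big)^{p/2}.$$
Apply H\"older's inequality, and let $p\to\infty$ and then $\delta\to0$. This gives
\begin{equation}\label{eq:limsup}
\limsup_{p\to\infty}\fint_B|Dv_p|^q\,dy\le\|Du\|_{L^\infty(3B)}^q
\qquad(1\le q<\infty).
\end{equation}
Thus, as $p\to\infty$, $Dv_p$ is bounded in each $L^q_\loc$ and converges weakly to
$Du$.

Let $h$ be any subsequential weak limit of $|Dv_p|^2$ in $L^2_\loc$. By
\eqref{eq:limsup}, $\fint_Bh\le\|Du\|^2_{L^\infty(3B)}$ for all balls with
$3B\Subset U$. Lebesgue's differentiation theorem and \eqref{eq:usc} give
$h\le|Du|^2$ a.e. Hence
$$\limsup_{p\to\infty}\int_K|Dv_p|^2\,dy\le\int_K|Du|^2\,dy
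\quad\text{for every compact }K\subset U .$$
So the weak convergence is strong in $L^2(K)$. By interpolation it is strong in
every $L^q(K)$.
\end{proof}

In \eqref{eq:not}, the quantities $w$, $g$ and $F$ are continuous functions of
$(Dv,\eps)\in\R^2\times[0,\infty)$ with polynomial growth, because $\gamma>0$.
Write $w_p,g_p,F_p,N_p$ for the quantities associated with $(v_p,\eps_p)$. Under
the hypotheses of Lemma \ref{lem:strong} it follows that
\begin{equation}\label{eq:gF}
w_p\to|Du|,\quad g_p\to|Du|^\gamma,\quad F_p\to|Du|^\beta Du
\qquad\text{in }L^q_\loc(U)\text{ for all }q<\infty .
\end{equation}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

With the notation \eqref{eq:not}, the Euler--Lagrange equation of $\int w^p\,dx$ is
\begin{equation}\label{eq:EL}
w^2\Delta v+(p-2)\Delta_\infty v=0 .
\end{equation}

\begin{lem}\label{lem:key}
Let $p>2$ and $\eps>0$, and let $v$ be a smooth solution of \eqref{eq:EL} in
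$U\subset\R^2$. Then
\begin{equation}\label{eq:key}
\int_U\big[|Dg|^2+(p-2)N^2\big]\psi\,dx\le\gamma\,T_\eps(v;\psi)
\quad\text{for all }0\le\psi\in C_c^\infty(U).
\end{equation}
\end{lem}

\begin{proof}
Put $J=-\det D^2v$ and $X=D^2v\,Dv-\Delta v\,Dv$. Then
$\dv X=|D^2v|^2-(\Delta v)^2=2J$, and the Cayley--Hamilton theorem gives
$D^2v\,X=J\,Dv$. Since $wDw=D^2v\,Dv$, equation \eqref{eq:EL} yields
\begin{equation}\label{eq:J}
J|Dv|^2=wDw\cdot X=w^2|Dw|^2-\Delta v\,\Delta_\infty v
=w^2|Dw|^2+(p-2)(Dw\cdot Dv)^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:div}
\frac12\dv(w^{2\beta}X)=w^{2\beta-2}(\eps+\gamma|Dv|^2)J
=\eps w^{2\beta-2}J+\frac1\gamma\big[|Dg|^2+(p-2)N^2\big].
\end{equation}
Here $J\ge0$. Where $Dv\ne0$ this follows from \eqref{eq:J}. Where $Dv=0$,
\eqref{eq:EL} gives $\Delta v=0$, so $2J=|D^2v|^2$.

On the other hand,
$$\frac1\gamma D(g^2)=2w^{2\beta}D^2v\,Dv,\qquad
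\dv(F\otimes F)=w^{2\beta}(D^2v\,Dv+\Delta v\,Dv)+\frac{2\beta}\gamma NF,$$
and therefore
$$w^{2\beta}X=\frac1\gamma D(g^2)-\dv(F\otimes F)+\frac{2\beta}\gamma NF .$$
Integration by parts gives $\frac12\int\dv(w^{2\beta}X)\psi\,dx=T_\eps(v;\psi)$.
Now \eqref{eq:key} follows from \eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\bf Step 1.} \emph{Approximation.} Fix a ball $U\Subset\Omega$. For $p\ge4$ put
$\eps_p=1/p$, and let $v_p$ minimize $\int_U(|Dv|^2+\eps_p)^{p/2}dx$ in
$u+W^{1,p}_0(U)$. The minimizer is $C^{1,\alpha}_\loc$ by \cite{t84}. Since
$\eps_p>0$, linear elliptic theory then shows that it is a smooth solution of
\eqref{eq:EL}.

Comparison with the energy of $u$ bounds $v_p$ in $W^{1,4}(U)$, so $\{v_p\}$ is
precompact in $C^0(\overline U)$. Divide \eqref{eq:EL} by $p-2$. By the stability
of viscosity solutions under locally uniform convergence of the solutions and the
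operators \cite[Section 6]{cil}, every limit of $v_p$ as $p\to\infty$ is
$\infty$-harmonic. By Jensen's theorem \cite{j93}, an $\infty$-harmonic function in
$C^0(\overline U)$ is determined by its boundary values. Thus $v_p\to u$ uniformly,
and Lemma \ref{lem:strong} and \eqref{eq:gF} apply.

\medskip
{\bf Step 2.} \emph{Proof of \eqref{eq:sob}.} Take $\psi=\phi^2$ in \eqref{eq:key},
where $\phi\in C^\infty_c(U)$. Since $|F_p|\le g_p$,
$$|\beta N_p\,F_p\cdot D(\phi^2)|\le N_p^2\phi^2+\beta^2g_p^2|D\phi|^2 .$$
Hence, with a constant $C_\beta$ depending only on $\beta$,
$$\int_U\big[|Dg_p|^2+(p-3)N_p^2\big]\phi^2\,dx
\le C_\beta\int_Ug_p^2\big(|D\phi|^2+|\phi D^2\phi|\big)\,dx .$$
By \eqref{eq:gF}, the right side stays bounded as $p\to\infty$. Therefore
$|Du|^\gamma\in W^{1,2}_\loc(U)$ and
\begin{equation}\label{eq:lim}
Dg_p\rightharpoonup D|Du|^\gamma\ \text{ weakly in }L^2_\loc(U),\qquad
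N_p\to0\ \text{ in }L^2_\loc(U).
\end{equation}
Since $Dv_p\to Du$ strongly in $L^2_\loc$, we can pass to the limit in
$Dg_p\cdot Dv_p=w_pN_p$. This gives $D|Du|^\gamma\cdot Du=0$ a.e. As $U$ is
arbitrary, \eqref{eq:sob} holds. In particular, for $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:mu}
\langle\mu,\psi\rangle=\int_\Omega\Big[\frac1{2\gamma}|Du|^{2\gamma}\Delta\psi
-\frac12|Du|^{2\beta}D^2\psi\,Du\cdot Du\Big]dx .
\end{equation}

{\bf Step 3.} \emph{The two bounds.} Let $0\le\psi\in C_c^\infty(U)$. By
\eqref{eq:gF}, \eqref{eq:lim} and \eqref{eq:mu}, we have
$T_{\eps_p}(v_p;\psi)\to\langle\mu,\psi\rangle$. So \eqref{eq:key} and weak lower
semicontinuity give
$$\int\big|D|Du|^\gamma\big|^2\psi\,dx\le\gamma\langle\mu,\psi\rangle .$$
A partition of unity extends this to all $0\le\psi\in C_c^\infty(\Omega)$. Thus
$\mu$ is a nonnegative distribution, hence a Radon measure, and \eqref{eq:lower}
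follows by mollifying $\psi$.

Finally, let $B\Subset\Omega$ have radius $r$. Choose $0\le\psi\in C_c^\infty(B)$
with $\psi=1$ on $\frac12B$ and $|D^2\psi|\le Cr^{-2}$. Then
$\mu(\frac12B)\le\langle\mu,\psi\rangle$, and \eqref{eq:mu} gives \eqref{eq:upper}.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec6}

As in \cite{dpzz}, we use the classical facts that a planar $p$-harmonic function
$u_p$ is $C^1$, is smooth where $Du_p\ne0$, and satisfies
$|Du_p|^\beta Du_p\in W^{1,2}_\loc$ for all $\beta>-1$; see \cite{bi87,m88}.

\begin{proof}[Proof of Corollary \ref{cor}]
Use \eqref{eq:not} with $v=u_p$ and $\eps=0$. Where $Du_p\ne0$, the identities
\eqref{eq:J} and \eqref{eq:div} hold for every $p>1$, and
$(F\cdot D)F-F\dv F=w^{2\beta}X$. So by \eqref{eq:null},
$$\gamma\det DV_\beta(Du_p)=|Dg|^2+(p-2)N^2 .$$
On $\{Du_p=0\}$ both sides vanish a.e. Since $|N|\le|Dg|$, we obtain the lower
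bound in $(i)$, and also
\begin{equation}\label{eq:N}
(p-1)N^2\le\gamma\det DV_\beta(Du_p)\quad\text{a.e.}
\end{equation}
By Lemma \ref{lem:cons}, $\int\det DV_\beta(Du_p)\phi^2\,dx=T_0(u_p;\phi^2)$ for
$\phi\in C_c^\infty(\Omega)$. With $\psi=\phi^2$, the last term of the integrand in
\eqref{eq:T} is at most
$$\frac{p-1}{2\gamma}N^2\phi^2+\frac{2\beta^2}{(p-1)\gamma}g^2|D\phi|^2 .$$
Absorbing the first summand by \eqref{eq:N} and taking a standard cut-off $\phi$,
we get the upper bound in $(i)$.

For $(ii)$, Lemma \ref{lem:strong} with $\eps_p=0$ gives \eqref{eq:gF}, and hence
the convergence of $V_\beta(Du_p)$. By $(i)$, the measures $\det DV_\beta(Du_p)\,dx$
have locally bounded mass as $p\to\infty$. So $N_p\to0$ in $L^2_\loc$ by
\eqref{eq:N}. In view of \eqref{eq:mu}, $T_0(u_p;\psi)\to\langle\mu,\psi\rangle$
for all $\psi\in C_c^\infty(\Omega)$. The mass bound extends this convergence to
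$\psi\in C_c^0(\Omega)$.
\end{proof}

\end{document}
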